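# Chiral Plaquette Superfluids with Broken Translational and Time-Reversal Symmetries in Honeycomb-Triangular and Triangular Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two fermion species with on-site attraction $U$ and nearest-neighbor singlet attraction $V$, in a triangular lattice and in a mixed honeycomb-triangular lattice. We minimize the zero-temperature mean-field grand potential over all pairing fields, without an ansatz. At strong coupling, for $U<V$ and away from half filling, we prove that every minimizer breaks translational symmetry in gauge-invariant quantities. Except possibly on one line in the $(U,V)$ plane, it also breaks time-reversal symmetry. For $U=0$ we obtain the ground-state energy to second order in the tunneling and show that the lattice fills with chiral four-site plaquettes carrying loop currents.

---

A conventional superfluid breaks a single symmetry, the one associated with particle number [1]. Fulde-Ferrell-Larkin-Ovchinnikov states add a spatial modulation of the pairs [2], and chiral states such as the $d+id$ state of the triangular lattice break time-reversal symmetry (TRS) [3]. Sarjonen and Törmä [4] predicted that both can happen at once in a triangular lattice and in the mixed geometry introduced in Ref. [5]. Their evidence is a numerical minimization over plane-wave order parameters. A translation changes a plane wave only by a global phase, so all gauge-invariant observables of these states are uniform. Whether the unrestricted ground state breaks both symmetries was left open.

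Related states have been studied elsewhere. Rokhsar showed that the ground states of fermionic large-$N$ antiferromagnets form a degenerate family of dimer and "box" tilings [6,7], and numerical work on doped versions found bond order coexisting with pairing [8]. The closest result we know is that of Qin and Yang, whose simulations of nearest-neighbor pairing on the square lattice show a TRS-breaking plaquette state at strong coupling [9]. Pair density waves with loop currents have been proposed for kagome metals [10]. Exact or asymptotically exact pair density waves are known for engineered flat bands [11] and flux-threaded bilayers [12]. Rigorous work on unrestricted pairing functionals has established conditions under which translational symmetry survives [13]. In this letter we prove that both symmetries are broken in the Hamiltonian of Ref. [4], among all pairing fields, throughout its strong-coupling region $U<V$ apart from half filling and one line.

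The $\downarrow$-spins move on a periodic $L\times L$ triangular lattice A with adjacency matrix $T$. We take $L$ to be a multiple of 6 and write $N=L^2$. The $\uparrow$-spins move either on A or on the honeycomb lattice formed by A and a second sublattice B, with adjacency matrix $T_\uparrow$. The single-particle Hamiltonians and the interaction are

$$\xi_\uparrow=m_\uparrow-t_\uparrow T_\uparrow,\qquad \xi_\downarrow=m_\downarrow-t_\downarrow T,$$

$$\mathcal H_{\rm int}=-U\sum_{i\in \mathrm A}\hat n_{i\uparrow}\hat n_{i\downarrow}-V\sum_{\langle ij\rangle\subset \mathrm A}\hat h_{ij}^\dagger\hat h_{ij},$$

where $\hat h_{ij}^\dagger$ creates a normalized singlet on a bond. In the convention of Ref. [4], $m_\uparrow=-\mu_\uparrow$ and $m_\downarrow=-\mu_\downarrow-3t_\downarrow$.

As in Ref. [4], we decouple the interaction in the pairing channel. We allow the pairing field $\Delta$ to be any complex symmetric matrix supported on the sites and bonds of A, with $\Delta_{ii}=0$ if $U=0$. The grand potential is

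$$\Omega=\sum_i\frac{|\Delta_{ii}|^2}{U}+\sum_{i\ne j}\frac{|\Delta_{ij}|^2}{V}+\operatorname{tr}\xi_\downarrow+\sum_{E<0}E,\qquad H=\begin{pmatrix}\xi_\uparrow&\Delta\\ \Delta^\dagger&-\xi_\downarrow\end{pmatrix},\tag{1}$$

where $E$ runs over the eigenvalues of $H$.

We assume $m_\uparrow m_\downarrow>0$ and $|m_\uparrow+m_\downarrow|<V$, and define

$$n=\frac12-\frac{m_\uparrow+m_\downarrow}{2V},\qquad \Delta_0=V\sqrt{n(1-n)}.$$

At zero tunneling, $n$ is the filling per spin of an A site. It can take any value in $(0,1)$ except $1/2$. Strong coupling means $\varepsilon=t_\downarrow/V\to0$ with $t_\uparrow/t_\downarrow>0$, $U/V$ and $m_\sigma/V$ fixed. This includes the choice $t_\uparrow=t_\downarrow$ of Ref. [4]. All limits below are uniform in $L$ and in the choice of minimizer.

We detect the broken symmetries with two gauge-invariant order parameters. The first sums over pairs of consecutive collinear bonds $e,e'$:

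$$O_{\rm tr}=\frac1{N\Delta_0^2}\sum_{e,e'}\Big||\Delta_e|^2-|\Delta_{e'}|^2\Big|.$$

The second sums over elementary rhombi with opposite sides $e,e'$ and $f,f'$:

$$O_{\rm ch}=\frac1N\sum_{\rm rhombi}\chi^2,\qquad \chi=\frac{\operatorname{Im}\big[(\Delta_e+\Delta_{e'})^*(\Delta_f+\Delta_{f'})\big]}{4\Delta_0^2}.$$

Every plane wave has $O_{\rm tr}=0$. Time reversal conjugates $\Delta$, so every state that preserves TRS up to a global phase has $O_{\rm ch}=0$.

**Theorem 1.** *Let $0\le U<V$. In both geometries, the minimizers of $\Omega$ satisfy $O_{\rm tr}\to1$ as $\varepsilon\to0$. If $V\ne[1+4n(1-n)]U$, they also satisfy $\liminf O_{\rm ch}>0$.*

For $U=0$ we can identify the state. Put $t'=t_\uparrow$ in the triangular geometry and $t'=0$ in the mixed geometry, and let $\bar t=(t'+t_\downarrow)/2$.

**Theorem 2.** *Let $U=0$ and $n<1/2$. Then*

$$\frac{\min\Omega}{N}=-n^2V-\Big[6-\frac{41}{12}(1-2n)^2\Big]\frac{\bar t^{\,2}}V+\frac{\Lambda}{V}+o(\varepsilon^2V),\tag{2}$$

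*where $\Lambda=6n(1-n)t_\uparrow t_\downarrow$ in the triangular geometry and $\Lambda=-3nt_\uparrow^2/(1-n)$ in the mixed geometry. In every minimizer, all but a vanishing fraction of the sites lie in disjoint rhombi with the following properties, up to vanishing corrections.*

1. *One pair of opposite sides carries a field $e^{i\theta}\Delta_0/\sqrt2$, and the other pair carries $\pm i$ times this field. Bonds that are not sides of these rhombi carry no field.*
2. *Each side faces a parallel side of a neighboring rhombus with the same field.*
3. *A $\downarrow$-spin current $(1-2n)^2t_\downarrow\bar t/(\hbar V)$ circulates around each rhombus.*

*In particular, $O_{\rm ch}\to1/16$.*

The case $n>1/2$ follows by a particle-hole transformation.

The proofs are in the Supplemental Material, and the mechanism is as follows. At zero tunneling, $\Omega$ is minimized when $\Delta^\dagger\Delta=\Delta_0^2$. As in Rokhsar's argument [6], this forces a tiling by dimers and four-site boxes, with the phases and box amplitudes largely free. Tunneling then favors $\Delta^\dagger\Delta=\Delta_0^2+\beta T$, with $\beta=(1-2n)\bar tV$. A nearest-neighbor entry of $\Delta^\dagger\Delta$ can be generated by two bond fields on a triangle, and the tilings differ in how well they achieve this. We bound the resulting energy gain for every tiling. For $U=0$, in units of $2\beta^2/V^3$ per site, tilings without chiral boxes gain at most $30/24$, and the optimum is $31/24$. This mechanism is absent for $U=0$ on the square lattice of Ref. [9], where $\Delta^\dagger\Delta$ has no nearest-neighbor entries.

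Theorem 1 implies that no plane wave, including the uniform $d+id$ state, is a ground state at strong coupling with $U<V$. The double symmetry breaking instead occurs in a fully gapped state and needs no mismatch of the chemical potentials.

The results have the following limits. They concern the pairing functional (1), without Hartree-Fock terms or fluctuations. We give no numerical threshold for $V/t$, so they do not decide the moderate couplings plotted in Ref. [4]. The stacking of the boxes and their relative chiralities are not determined at second order. Finally, the gap stays open as $\Delta$ is scaled to zero, so these states have zero Chern number.

In summary, we have proved that strong nearest-neighbor singlet attraction breaks translational and time-reversal symmetries simultaneously in the unrestricted mean-field ground states of both geometries. For $U=0$ the ground state is built from chiral plaquettes, whose bond modulation and loop currents provide signatures for lattice experiments.

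---

# Supplemental Material

## I. Expansion in the tunneling

We set $V=1$ and $m=\frac12-n$, and write $\|\cdot\|$ for the Hilbert-Schmidt norm. Constants are independent of $L$. For $U=0$, all terms with diagonal pairing fields are omitted.

Replacing $H$ by $-H$ reverses the signs of $m_\sigma$, $t_\sigma$ and $\Delta$, and shifts $\Omega$ by a constant. We use only $t_\uparrow t_\downarrow>0$ and $\bar t\neq0$, so we may assume $m_\sigma>0$.

For $-m_\downarrow+6|t_\downarrow|<E<m_\uparrow-6|t_\uparrow|$, the diagonal blocks of $H-E$ are definite with opposite signs. Hence $H$ is gapped for every $\Delta$. At a minimizer, the gap equation gives $|\Delta_{ij}|\le1$. The contour-integral expansion of $\sum_{E<0}E$ in $K=\operatorname{diag}(-t_\uparrow T_\uparrow,t_\downarrow T)$ is therefore uniform, with remainder $O(\varepsilon^3N)$ after second order. Define

$$\rho=\Delta^\dagger\Delta,\qquad R=\sqrt{m^2+\rho},\qquad Z=R-\tfrac12,\qquad \beta=2m\bar t .$$

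Then $\rho-\Delta_0^2=Z+Z^2$. Since $\Delta$ is symmetric, $\Delta\Delta^\dagger=\bar\rho$.

*Zeroth order.* The negative eigenvalues are those of $(m_\uparrow-m_\downarrow)/2-R$. They give

$$\Omega^{(0)}=-Nn^2+\|Z\|^2+(U^{-1}-1)\sum_i|\Delta_{ii}|^2 .$$

*First order.* On A, the negative spectral projector has diagonal blocks $(1-m/\bar R)/2$ and $(1+m/R)/2$. Thus

$$\Omega^{(1)}=m\bar t\operatorname{tr}(TR^{-1})=-2\beta\operatorname{tr}(TZ)+O(\varepsilon\|Z\|^2).$$

*Second order.* Write $\Delta=\tilde W\sqrt\rho$ with $\tilde W$ unitary. Since $\|\Delta-\Delta_0\tilde W\|=O(\|Z\|)$, replacing $\Delta$ by $\Delta_0\tilde W$ changes $\Omega^{(2)}$ by $O(\varepsilon^2\sqrt N\|Z\|)$. The negative and positive eigenvectors on A are then $(\sqrt n\,\tilde W\phi,-\sqrt{1-n}\,\phi)$ and $(\sqrt{1-n}\,\tilde W\phi,\sqrt n\,\phi)$, with energy difference 1. They contribute

$$-\Delta_0^2\|t'\tilde W^\dagger T\tilde W+t_\downarrow T\|^2=-24N\Delta_0^2\bar t^{\,2}+\Delta_0^2t't_\downarrow\|[T,\tilde W]\|^2 .$$

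In the mixed geometry the B level lies $1-n$ above the negative states and adds $-3Nnt_\uparrow^2/(1-n)$.

Comparison with a dimer covering, for which $Z=0$, shows that minimizers obey

$$\|Z\|^2+\sum_i|\Delta_{ii}|^2=O(\varepsilon^2N).\tag{S1}$$

Put $\hat W=\Delta/\Delta_0$, $\hat X=(\rho-\Delta_0^2)/\beta$ and $\delta_{ii}=\Delta_0\Delta_{ii}/\beta$. For bounded fields obeying (S1), completing the square gives

$$\Omega/N=\Omega_*+\beta^2\mathcal E+O(\varepsilon^3),\tag{S2}$$

$$N\mathcal E=\|Z/\beta-T\|^2+2\lambda\sum_i|\delta_{ii}|^2+g\|[T,\hat W]\|^2 .$$

Here $\Omega_*=-n^2-6\bar t^{\,2}$, with the additional term $-3nt_\uparrow^2/(1-n)$ in the mixed geometry. The constants

$$\lambda=\frac{U^{-1}-1}{2\Delta_0^2}>0,\qquad g=\frac{t't_\downarrow\Delta_0^2}{\beta^2}\ge0$$

do not depend on $\varepsilon$. The exceptional line of Theorem 1 is $\lambda=2$, and $U=0$ corresponds to $\lambda=\infty$.

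## II. Dimers and boxes

Take any sequence of minimizers with $\varepsilon\to0$ and arbitrary $L$. Extend them periodically and place the origin at a uniformly random site. By (S1), the entries of $\hat W$, $\hat X$ and $\delta_{ii}$ have bounded second moments. After passing to a subsequence and using Skorokhod's representation, all entries converge almost surely. The limit $(W,X,\delta_{ii})$ has a translation-invariant law. The order parameters are means of bounded continuous local functions, so it suffices to study such limits.

The limit satisfies

$$W_{ii}=0,\qquad W^\dagger W=1,\qquad WX=\bar XW,\tag{S3}$$

where the last identity follows from $\Delta\rho=\bar\rho\Delta$. The entries of $\hat X-Z/\beta=Z^2/\beta$ vanish in the mean. Fatou's lemma therefore gives

$$\liminf\mathcal E\ge6-2G+g\kappa.\tag{S4}$$

Here $\kappa$ is the mean per site of $\|[T,W]\|^2$, and $G$ is the mean per site of the *gain*

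$$2\sum_{\langle ij\rangle}\operatorname{Re}X_{ij}-\frac12\sum_{i,j}|X_{ij}|^2-\lambda\sum_i|\delta_{ii}|^2.\tag{S5}$$

Call a bond *occupied* if $W$ is nonzero on it.

**Lemma 1.** *The occupied bonds form disjoint clusters covering the lattice. Each cluster is a dimer or a box, meaning the four sides of an elementary rhombus.*

*Proof.* Let $i\ne k$ be neighbors of $j$. If the three sites are collinear, (S3) gives $\bar W_{ij}W_{jk}=0$. Otherwise it gives $\bar W_{ij}W_{jk}+\bar W_{il}W_{lk}=0$ with $l=i+k-j$. So two occupied bonds at a site are never collinear, and they always extend to an occupied rhombus.

Suppose that three occupied bonds meet at a site. Up to rotation, their directions are $(0^\circ,60^\circ,120^\circ)$ or $(0^\circ,120^\circ,240^\circ)$. In the first case, completing the $0^\circ$ bond with each of the others produces two collinear occupied bonds at the $60^\circ$ neighbor. In the second case, the same completions produce the first case at the $0^\circ$ neighbor. Both are impossible. Every site therefore has one or two occupied bonds, and the claim follows. ∎

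Since consecutive collinear bonds are never both occupied and $\sum_j|W_{ij}|^2=1$, we obtain $O_{\rm tr}\to1$.

We next show that $\kappa\ge6$. Per site, $\|[T,W]\|^2=12-2\operatorname{tr}(W^\dagger TWT)$. The trace is a sum over closed four-step walks. Degenerate walks give $2\sum_j|\sum_lW_{jl}|^2-\|W\|^2$, which equals 1 per site by unitarity. The other walks give $4\sum\operatorname{Re}\bar W_eW_{e'}$, summed over pairs of opposite sides of rhombi. On each of its two sides, a bond has at most one occupied parallel neighbor, because the two candidates are consecutive and collinear. Thus $\sum\operatorname{Re}\bar W_eW_{e'}\le\sum_e|W_e|^2$, which is $1/2$ per site, and $\kappa\ge6$.

If every occupied bond has occupied parallel neighbors on both sides, the same calculation gives, per site,

$$\kappa=6+4\sum_{\text{occupied pairs}}|W_e-W_{e'}|^2.\tag{S6}$$

We regard a dimer as having two *sides*, one for each adjacent triangle. Every side of a dimer or box then borders exactly one exterior triangle.

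**Lemma 2.** *Two clusters joined by lattice bonds have one of three kinds of contact: a single bond, two bonds from a side to one site, or three bonds between parallel sides. Every side belongs to exactly one contact, which is of the second or third kind.*

*Proof.* The difference set $C-C'$ of two clusters is a sum of lattice segments. It therefore consists of the lattice points in an intersection of three strips parallel to the bond directions. It omits the origin, so $C$ and $C'$ lie on opposite sides of a line between two adjacent lattice rows. Each cluster meets its row in at most one site or one side. The bonds between two adjacent rows form a zigzag chain, which leaves the three listed cases. The exterior triangle of a side determines its contact. ∎

## III. Bounds on the gain

Call an unoccupied bond a *leg* if it joins corresponding ends of two parallel dimers.

**Lemma 3.** *Almost surely, $\hat W_{ij}=O(\varepsilon)$ on every unoccupied bond that is not a leg.*

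*Proof.* Each entry of $\hat W^\dagger\hat W-1$ and each $\hat W_{ii}$ is $O(\varepsilon)$. Choose an occupied bond $ii'$. If it is collinear with $ij$, the $(j,i')$ entry proves the claim. Otherwise put $j'=j+i'-i$. The entries $(j,i')$ and $(i,j')$ give

$$\begin{pmatrix}\hat W_{ii'}&\hat W_{jj'}^*\\ \hat W_{jj'}&\hat W_{ii'}^*\end{pmatrix}\begin{pmatrix}\hat W_{ij}^*\\ \hat W_{i'j'}\end{pmatrix}=O(\varepsilon).$$

The claim follows unless $|W_{jj'}|=|W_{ii'}|$. If $i$ lies in a dimer, this equality makes $ij$ a leg. If $i$ lies in a box, the equality cannot hold for both choices of $i'$. The box containing $j$ would then be a unit translate of the box containing $i$, and the two would overlap. ∎

Split $\hat W=D+F$, where $D$ contains the entries on occupied bonds. Then $F\to0$, and each entry of $F^\dagger F$ is $o(\varepsilon)$ unless it contains a product of two legs. Two distinct legs at a site lead to dimers on opposite sides of it, and these are not in contact. Such products thus affect only diagonal entries of dimers and blocks between clusters not in contact. Those entries contribute nonpositively to (S5), and we drop them.

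On contact blocks, and on entries belonging to occupied bonds, we therefore have

$$X=W^\dagger\delta+\delta^\dagger W,\tag{S7}$$

where $\delta$ is a limit point of $\Delta_0^2F/\beta$. The only exceptions are the diagonals of a rhombus formed by two dimers, which we treat using (S3). We now bound (S5) block by block.

### A. Dimers

For a dimer $ii'$ with field $w$, we have $X_{ii'}=\bar\delta_{ii}w+\bar w\delta_{i'i'}$. Its gain is at most

$$\max_{z\ge0}\big[2z-(1+\lambda/2)z^2\big]=\frac2{2+\lambda},$$

and this value is attainable.

### B. Boxes

Let $P$ contain the ends of the short diagonal and $Q$ the other two sites. The block $M=W_{PQ}$ is unitary, so

$$M=e^{i\theta}\begin{pmatrix}\alpha&\zeta\\-\bar\zeta&\bar\alpha\end{pmatrix},\qquad x=|\alpha|^2=1-|\zeta|^2.$$

Two sides have weight $|W_e|^2=x$, and two have weight $1-x$. With $a=(\operatorname{Re}\alpha)^2\le x$ and $b=(\operatorname{Im}\zeta)^2\le1-x$, the chirality satisfies $\chi^2=ab$.

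By (S3), $\|X_P\|=\|X_Q\|$. The blocks $PP$ and $QQ$ contain only one bond, so they gain at most $\max_z(2z-2z^2)=1/2$.

For the sides, (S7) gives

$$X_{PQ}M^\dagger=\bar\delta_P+\bar M\delta_QM^\dagger ,$$

which is a symmetric matrix. Call its off-diagonal entry $z$ and its diagonal $(d_1,d_2)$. Let $r_1,r_2$ be the row sums of $M$, so that $|r_1|^2+|r_2|^2=2$. The gain of this block is

$$2\operatorname{Re}[z(r_1+r_2)]-2|z|^2+\sum_{l=1}^2\big(2\operatorname{Re}r_ld_l-|d_l|^2\big)-\lambda\sum_i|\delta_{ii}|^2.\tag{S8}$$

The $z$ terms are at most $|r_1+r_2|^2/2=2(a+b)$. Since $|d_1|^2+|d_2|^2\le2\sum_i|\delta_{ii}|^2$, the remaining terms are at most $4/(2+\lambda)$. The internal gain of a box is therefore at most

$$\frac12+2(a+b)+\frac4{2+\lambda}.\tag{S9}$$

For the trial states we also need an attainable value. Take $M=u+iv\sigma_x$ with $u,v>0$ and $u^2+v^2=1$. The choice $\delta_{PQ}=\sigma_xM/4$ attains the gain $1/2$. The field on the short diagonal makes $z$ arbitrary. Taking $\delta_Q=q\mathbb 1$ gives $d_l=\bar\delta_{ll}+(u^2-v^2)q$. Optimizing (S8) yields the internal gain

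$$\frac52+\frac{2k}{k+\lambda},\qquad k=1+(u^2-v^2)^2.\tag{S10}$$

### C. Contacts

For a single-bond contact, (S7) vanishes on that bond, so the gain is at most 0.

For a two-bond contact with a side of weight $x$, the two terms of (S7) have disjoint supports. The gain is at most $2\sqrt x(|\delta_1|+|\delta_2|)-2|\delta_1|^2-2|\delta_2|^2\le x$.

For a three-bond contact, let the sides be $ii'$ and $jj'$, with fields $w,w'$ and weights $x,x'$. Let $\delta_1,\delta_2,\delta_3$ be the fields on $ij$, $i'j'$ and $i'j$. Equation (S7) gives

$$X_{ij}=\bar w\delta_3,\quad X_{i'j'}=\bar\delta_3w',\quad X_{i'j}=\bar w\delta_1+\bar\delta_2w',\quad X_{ij'}=\bar w\delta_2+\bar\delta_1w'.$$

By unitarity, the squared norm of the whole block is $2\sum_l|\delta_l|^2+4\operatorname{Re}(\bar w\bar w'\delta_1\delta_2)$. Put $S=x+x'$ and $p=\sqrt{xx'}$. Maximizing over $\delta_3$ gives $|w+w'|^2/2$. Maximizing over $\delta_1,\delta_2$ gives, for $p<1$,

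$$\frac12\,(\sqrt x,\sqrt{x'})\begin{pmatrix}1&p\\p&1\end{pmatrix}^{-1}\begin{pmatrix}\sqrt x\\ \sqrt{x'}\end{pmatrix}=\frac{S-2p^2}{2(1-p^2)}.$$

If $p=1$, both clusters are dimers. Then (S3) gives $|X_{i'j}|=|X_{ij'}|$, and these two entries gain at most $1/2$.

Thus a three-bond contact gains at most

$$\gamma(x,x')=\frac S2+p+\frac{S-2p^2}{2(1-p^2)},\qquad \gamma(1,1)=\frac52.\tag{S11}$$

For $p<1$, this value is attainable exactly when $w$ and $w'$ have the same phase.

## IV. Two inequalities

The next lemma distributes the gain of each contact over its sides. Define

$$\varphi_1(x)=\frac{7x}4-\frac{x^2}2,\qquad \varphi_2(x)=\frac{22x+1}{18}+h(x),$$

$$h(x)=\frac{(x-\frac34)_+-(\frac14-x)_+}{18}.$$

**Lemma 4.** *For $x,x'\in(0,1]$ and $l=1,2$, we have $x<\varphi_l(x)$ and $\gamma(x,x')\le\varphi_l(x)+\varphi_l(x')$. For $l=2$, equality holds only at $x=x'=1/2$.*

*Proof.* The first inequality and the case $p=1$ are immediate. At fixed $p<1$, $\gamma$ is linear in $S\in[2p,1+p^2]$.

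For $l=1$, the difference $\frac74S-\frac12S^2+p^2-\gamma$ is concave in $S$. Its endpoint values are

$$\frac{p(1-p)(1+2p)}{2(1+p)}\qquad\text{and}\qquad\frac{1-p}4\big[(1-p)(1-2p)+2p^3\big].$$

Both are nonnegative. For the second, when $p\ge\frac12$, use $(1-p)(1-2p)\ge-\frac18$.

For $l=2$, the difference is $d+h(x)+h(x')$, where

$$d=\frac{(2p-1)^2}{9(1+p)}+c\,(\sqrt x-\sqrt{x'})^2,\qquad c=\frac{4-13p^2}{18(1-p^2)}.$$

Assume $x\ge x'$. There are three cases.

*Case $x'\ge\frac14$ and $c\ge0$.* All terms are nonnegative, and they all vanish only at $x=x'=\frac12$.

*Case $x'\ge\frac14$ and $c<0$.* Here $p>2/\sqrt{13}>0.554$. At fixed $p$, $d$ is concave in $x\in[p,1]$, and $h$ is linear on each side of $\frac34$. It suffices to check $d+h(x)>0$ at $x=p$, at $x=1$, and at $x=\frac34$ if $p\le\frac34$.

- At $x=p$, we have $d>0$.
- At $x=1$, we have $d=\frac{13}{18}(p-\frac9{13})^2-\frac1{78}$ and $h=\frac1{72}$.
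- At $x=\frac34$, the identity $52(2p-1)^2-3(13p^2-4)=(13p-8)^2$ gives

$$9(1-p^2)d\ge(2p-1)^2\Big[1-p-\tfrac{104}9\big(\tfrac34-p\big)^2\Big].$$

The bracket is concave in $p$ and positive at both $p=0.554$ and $p=\frac34$.

*Case $x'<\frac14$.* Here $p<\frac12$ and $c\ge\frac1{18}$, so

$$18d\ge\tfrac43(1-2p)^2+(\sqrt x-\sqrt{x'})^2 .$$

We need this to exceed $(\frac14-x')+(\frac14-x)_+$. If $x\le\frac14$, that quantity is at most $\frac12-2p$, while $\frac43(1-2p)^2\ge\frac23(1-2p)>\frac12-2p$. If $x>\frac14$, it is less than $s=\frac12-\sqrt{x'}$. For $\sqrt x\ge\frac34$, we have $(\sqrt x-\sqrt{x'})^2\ge(\frac14+s)^2\ge s$. For $\sqrt x<\frac34$, we have $(1-2p)^2\ge(\frac14+\frac32s)^2\ge\frac32s$. ∎

## V. Proofs of the theorems

For a periodic tiling $W$, we use trial fields $\Delta=\Delta_0W+\beta\delta/\Delta_0$ with periodic $\delta$. They obey (S1), and $\mathcal E\to6-2G+g\kappa$ with $X$ given by (S7). Different clusters and contacts involve different entries of $\delta$, so their gains can be optimized independently.

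### A. Theorem 1

The statement about $O_{\rm tr}$ was proved in Section II. For the chirality, assign $\varphi_1(x)$ to every side of weight $x$. By Lemmas 2 and 4, these assignments bound the total contact gain.

A dimer then receives at most $\frac52+\frac2{2+\lambda}$. Since $\varphi_1(x)+\varphi_1(1-x)=\frac54+x(1-x)$, a box receives at most

$$3+2\big[a+b+x(1-x)\big]+\frac4{2+\lambda}\le5+\frac4{2+\lambda}+2\chi^2 .$$

The last step uses $(1-a)(1-b)\ge x(1-x)$. Therefore

$$G\le G_0+2\lim O_{\rm ch},\qquad G_0=\frac54+\frac1{2+\lambda}.\tag{S12}$$

For the trial state, alternate rows of boxes with rows of dimers, giving a $2\times3$ unit cell. The dimers lie along the rows and have field 1. The box sides parallel to them have field $u$, and the other sides have field $iv$. Each cell contains one box, one dimer, two contacts with gain $\gamma(u^2,1)=\frac12(1+u)^2+\frac12$, and one contact with gain $\gamma(v^2,v^2)=2v^2+v^2/(1+v^2)$. Using (S10),

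$$\begin{aligned}6(G_{\rm trial}-G_0)&=\frac{v^2}{1+v^2}-(1-u)^2+\frac{2k}{k+\lambda}-\frac4{2+\lambda}\\&=\Big(\frac{\lambda-2}{\lambda+2}\Big)^2v^2+O(v^4).\end{aligned}$$

By (S6), $\kappa_{\rm trial}=6+O(v^4)$. Minimality, (S4), (S12) and $\kappa\ge6$ now give

$$\lim O_{\rm ch}\ge\frac1{12}\Big(\frac{\lambda-2}{\lambda+2}\Big)^2v^2-O(v^4).$$

For $\lambda\ne2$, a small fixed $v$ makes the right-hand side positive. This bound is the same for every subsequence. ∎

### B. Theorem 2

Let $U=0$ and assign $\varphi_2(x)$ to every side. We have $\varphi_2(x)+\varphi_2(1-x)=\frac43$ and $\varphi_2(1)=\frac{31}{24}$. By (S9), a box receives at most $\frac52+\frac83=\frac{31}6$, and a dimer receives at most $\frac{31}{12}$. Hence $G\le\frac{31}{24}$.

Now take the $2\times2$ periodic tiling by boxes with $u=v=1/\sqrt2$. It has $\kappa=6$, and its gain per box is $\frac52+2\gamma(\frac12,\frac12)=\frac{31}6$. Thus minimizers have $\mathcal E\to\frac{41}{12}+6g$, and (S2) gives Eq. (2).

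Every limit of minimizers must saturate all the bounds almost surely. By Lemma 4 and (S11), every side has weight $\frac12$ and lies in a three-bond contact with $w=w'$. In particular, there are no dimers. Equality in $a+b\le1$ makes $\alpha$ real and $\zeta$ imaginary. This proves properties 1 and 2. Each box has $\chi^2=\frac14$ and every other rhombus has $\chi=0$, so $O_{\rm ch}\to\frac1{16}$.

It remains to find the current. Up to a phase, $M=u+iv\sigma_x$ with $u^2=v^2=\frac12$. Equality in (S8) gives $X_{PQ}=(u-iv)\sigma_xM$. Hence $\operatorname{Im}X_{ij}=uv$ on all four sides, taken in order around the box.

By the perturbation theory of Section I, the $\downarrow$-spin density matrix is, up to transposition,

$$n+2m\beta X+2\Delta_0^2\big(t'W^\dagger TW+t_\downarrow T\big)+o(\varepsilon).$$

The last bracket is real on the sides of a box, because $\bar MJM=J$ for the all-ones matrix $J$. The current on each side therefore has magnitude $2t_\downarrow\cdot2m\beta\,|uv|=(1-2n)^2t_\downarrow\bar t$ to leading order. ∎
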